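\documentclass[aps,prl,nofootinbib,amsmath,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Force balance obstructs a continuous transition to active turbulence in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of dense particles driven by non-reciprocal forces of amplitude $\kappa$ indicate a continuous transition from a frozen glass to active turbulence, with the exponents of directed percolation. We prove that in two dimensions no continuous transition, of any universality class, survives the thermodynamic limit unless the driving forces become hyperuniform or the mean-square pressure diverges. Otherwise the velocity has a lower bound of the form $e^{-C/\kappa^2}$, and the correlation length an upper bound of the form $e^{C/\kappa^2}$. We also prove that a glass of $N$ particles can stay intact only for $\kappa\lesssim(\ln N)^{-1/2}$, and that infinitely persistent self-propelled particles at finite pressure have no caged phase at any force. A sum rule accounts for the measured ratio $\beta/\nu_\perp$ without invoking directed percolation.
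\end{abstract}

\maketitle

{\it Introduction--}Whether a glass can resist weak non-conservative forces is a question shared by spin glasses, neural networks and dense active matter. In mean-field models the usual answer is no: an arbitrarily weak drive replaces aging by steady chaotic dynamics~\cite{CS,BBK}.

Klamser and Berthier recently reached the opposite conclusion in two dimensions~\cite{KB}. They simulated up to $N=12800$ repulsive particles with non-reciprocal pair forces and found an absorbing phase below $\kappa_{\rm c}\simeq0.07$. As $\kappa_{\rm c}$ is approached from above, the activity vanishes and the velocity correlation length diverges with the exponents of directed percolation (DP)~\cite{Hinrichsen}, while the particle orientations stay disordered. Finite thresholds are also reported for infinitely persistent self-propelled particles~\cite{LiaoXu,Villarroel,Gandikota,JKB}, and Ref.~\cite{JKB} asks whether their onset of flow is DP as well. All this evidence is numerical.

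We ask two questions. Can the activity vanish continuously at a finite drive when $N\to\infty$? Does a large glass survive a weak drive? We address both from the microscopic equations of motion, with no closure or constitutive law.

Our main result is an inequality between the spectra of the velocity, the stress and the driving forces. In two dimensions it keeps the activity away from zero as long as the driving forces are disordered and the mean-square pressure is finite (Theorem 1). Under these conditions DP scaling can only be a crossover. Our second result is that the drive which a glass can bear intact vanishes as $N\to\infty$ (Theorem 2). For self-propelled particles we show in addition that arrest requires mixing over diverging distances, however weak the force (Theorem 3). We do not prove that the system never freezes. A transition into states with hyperuniform driving forces remains possible, but it would involve a form of order absent from the scenario of Ref.~\cite{KB}.

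The mechanism belongs to the family of Mermin--Wagner and Imry--Ma arguments~\cite{Mermin,ImryMa}. Its closest precedent is the loss of phase locking in lattices of oscillators with random frequencies~\cite{SSK,Daido,SM}. The strong long-wavelength response of harmonic solids to persistent random forces is also known~\cite{Henkes}. The new element is a bound that needs neither a lattice nor elasticity, and so holds inside the chaotic phase.

{\it Model--}We use the model of Ref.~\cite{KB}. Particles with positions $\bv r_i$ and frozen unit orientations $\bv u_i$ occupy a periodic square of side $L$, at fixed density $\rho=N/L^2$. Let $\bv n_{ij}=(\bv r_j-\bv r_i)/r_{ij}$, and let $f_{ij}=-U'(r_{ij})\ge0$ be a short-ranged repulsion. The dynamics is
\begin{equation}
\gamma\dot{\bv r}_i=-\sum_j(1+\kappa\,\bv u_i\cdot\bv n_{ij})f_{ij}\bv n_{ij}.
\label{eq:eom}
\end{equation}
The form of $U$ and the distribution of diameters will play no role. Introduce the positive semidefinite matrices $M_i=\sum_jf_{ij}\,\bv n_{ij}\otimes\bv n_{ij}$, the center-of-mass velocity $\bv V$, and $\bv v_i=\dot{\bv r}_i-\bv V$. Then
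\begin{equation}
\gamma\bv v_i=\bv g_i-\sum_jf_{ij}\bv n_{ij},\qquad
\bv g_i=-\kappa M_i\bv u_i-\gamma\bv V,
\label{eq:split}
\end{equation}
with $\gamma N\bv V=-\kappa\sum_iM_i\bv u_i$. Non-reciprocity thus acts exactly as a body force $\bv g_i$, the orientation weighted by the local stress. We call $\bv g_i$ the drive. Replacing $-\kappa M_i\bv u_i$ by $F\bv u_i$ gives infinitely persistent self-propelled particles. A state is absorbing when all $\bv v_i$ vanish.

The reciprocal forces derive from the Irving--Kirkwood tensor~\cite{IK}
\begin{equation*}
\Pi(\bv x)=\sum_{i<j}f_{ij}r_{ij}\,\bv n_{ij}\otimes\bv n_{ij}\int_0^1\!d\lambda\,\delta(\bv x-\bv r_i-\lambda r_{ij}\bv n_{ij}).
\end{equation*}
Its pressure is $P=\tr\Pi/2$, and its shear components are $\Pi_1=(\Pi_{xx}-\Pi_{yy})/2$ and $\Pi_2=\Pi_{xy}$. Write $\tilde{\bv v}(\bv k)=\sum_i\bv v_ie^{-i\bv k\cdot\bv r_i}$, and likewise for the other Fourier transforms. Equation~(\ref{eq:split}) becomes $\gamma\tilde{\bv v}=\tilde{\bv g}-i\tilde\Pi\bv k$. For $\bv k=k(\cos\varphi,\sin\varphi)$, its projection on $\bv t=(-\sin\varphi,\cos\varphi)$ reads
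\begin{equation}
\tilde g_T=\gamma\tilde v_T+ik\,(\tilde\Pi_2\cos2\varphi-\tilde\Pi_1\sin2\varphi).
\label{eq:balance}
\end{equation}
This identity holds in every configuration.

{\it A lower bound on the activity--}Let $\langle\cdot\rangle$ denote any ensemble, stationary or not. Define the transverse spectra $S_g=\langle|\tilde g_T|^2\rangle/L^2$ and $S_v=\langle|\tilde v_T|^2\rangle/L^2$. We coarse-grain with a Gaussian of width $\ell$ and use the shorthand $\int_{\bv k}\equiv L^{-2}\sum_{\bv k\ne0}e^{-k^2\ell^2}$. The quantities
\begin{equation}
w^2=\int_{\bv k}S_v,\qquad
\tau^2=\int_{\bv k}\frac{\langle|\tilde\Pi_1|^2+|\tilde\Pi_2|^2\rangle}{L^2}
\end{equation}
are the spatial variances of the coarse-grained solenoidal current and of the coarse-grained shear stress. We write $\langle P_\ell^2\rangle$ for the mean square of the coarse-grained pressure. We call the drive \emph{disordered} if
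\begin{equation}
S_g(\bv k)\ge S>0\quad\text{for }0<k\le1/\ell,
\label{eq:D}
\end{equation}
with $S$ and $\ell$ independent of $L$. Any isotropic field with short-range correlations has this property for large enough $\ell$, unless it is hyperuniform~\cite{TS}.

\medskip\noindent{\bf Theorem 1.} \emph{In every ensemble $\tau^2\le\langle P_\ell^2\rangle$, and for every length $\xi>0$,
\begin{equation}
\tau^2+\gamma^2\xi^2w^2\ \ge\ \int_{\bv k}\frac{S_g(\bv k)}{k^2+\xi^{-2}}.
\label{eq:IR}
\end{equation}
If the drive is disordered, then in the limit $L\to\infty$
\begin{equation}
\gamma w\ \ge\ \frac{\sqrt S}{2e\sqrt\pi\,\ell}\,\exp\!\Big(-\frac{2\pi\tau^2}{S}\Big).
\label{eq:floor}
\end{equation}}

\noindent{\bf Proof.} The forces are repulsive and the Gaussian is positive, so the coarse-grained $\Pi$ is positive semidefinite. It therefore obeys $\Pi_1^2+\Pi_2^2\le P^2$ at each point, which gives the first claim.

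The Cauchy--Schwarz inequality applied to Eq.~(\ref{eq:balance}) gives
\begin{equation*}
|\tilde g_T|^2\le(\xi^{-2}+k^2)\big(\gamma^2\xi^2|\tilde v_T|^2+|\tilde\Pi_1|^2+|\tilde\Pi_2|^2\big).
\end{equation*}
Dividing by $\xi^{-2}+k^2$, averaging and summing yields Eq.~(\ref{eq:IR}).

Under condition~(\ref{eq:D}), set $y=k^2\ell^2$ and use $e^{-y}\ge1-y$. As $L\to\infty$ the right side of Eq.~(\ref{eq:IR}) is at least
\begin{equation*}
\frac S{4\pi}\int_0^1\frac{(1-y)\,dy}{y+\ell^2/\xi^2}\ \ge\ \frac S{4\pi}\Big(\ln\frac{\xi^2}{\ell^2}-1\Big).
\end{equation*}
If $w=0$, letting $\xi\to\infty$ forces $\tau=\infty$. Otherwise the choice $\xi^2=S/(4\pi\gamma^2w^2)$ gives Eq.~(\ref{eq:floor}). $\square$
\medskip

Physically, each mode of the drive must be balanced either by friction or by stress. In two dimensions, every octave of wavelengths balanced by stress adds the same amount to $\tau^2$. A finite stress can hold only a finite number of octaves, and the longer wavelengths must flow.

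The constant $2\pi$ cannot be improved using force balance alone. An incompressible viscous fluid with friction and screening length $\lambda\gg\ell$ has $\gamma\tilde v_T=\tilde g_T/(1+k^2\lambda^2)$. For $S_g\equiv S$ this gives $\gamma^2w^2\simeq S/(4\pi\lambda^2)$ and $\tau^2=(S/2\pi)[\ln(\lambda/\ell)+O(1)]$, which saturates Eq.~(\ref{eq:floor}) up to a numerical factor.

The drive is proportional to $\kappa$ and to the contact forces. Writing $S=s_g\kappa^2\langle P_\ell^2\rangle$, with $s_g$ dimensionless, the exponential in Eq.~(\ref{eq:floor}) is at least $\exp[-2\pi/(s_g\kappa^2)]$. At fixed $s_g$ this vanishes only at $\kappa=0$, the threshold of mean-field theory.

{\it Order parameter and correlation length--}Equation~(\ref{eq:floor}) controls the observables used to locate the transition. If the coarse-grained density never exceeds $\rho_{\max}$, Cauchy--Schwarz gives $w^2\le\rho\rho_{\max}\langle|\bv v_i|^2\rangle$. The kinetic energy is then bounded below.

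Next, multiply Eq.~(\ref{eq:split}) by $\bv v_i$ and sum over $i$. The reciprocal term is minus the rate of change of the potential energy, which averages to zero in a steady state. Thus $\gamma\langle|\bv v_i|^2\rangle=\langle\bv g_i\cdot\bv v_i\rangle$, as noted for self-propelled particles in Ref.~\cite{JKB}. The alignment between velocity and drive is
\begin{equation}
f_*\equiv\frac{\langle\bv g_i\cdot\bv v_i\rangle}{g_{\rm rms}v_{\rm rms}}
=\frac{\gamma v_{\rm rms}}{g_{\rm rms}}
\ge\frac{\gamma w}{g_{\rm rms}\sqrt{\rho\rho_{\max}}}.
\label{eq:f}
\end{equation}
This is the stress-weighted form of the order parameter $\tilde f$ of Ref.~\cite{KB}, and it inherits the bound~(\ref{eq:floor}).

Finally, if the stress spectrum is $o(k^{-2})$ at small $k$, Eq.~(\ref{eq:balance}) gives the sum rule
\begin{equation}
\gamma^2S_v(k\to0)=S_g(k\to0).
\label{eq:sum}
\end{equation}
Define the velocity correlation length by the correlated area, $4\pi\xi_v^2=S_v(k\to0)/w^2$. Then
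\begin{equation}
\xi_v\le e\,\ell\,\sqrt{S_g(k\to0)/S}\ \exp(2\pi\tau^2/S).
\label{eq:xi}
\end{equation}

{\it Directed percolation--}Suppose that the kinetic energy, and with it $w$, vanishes as $\kappa\to\kappa_{\rm c}>0$ while $\langle P_\ell^2\rangle$ stays bounded. By Eq.~(\ref{eq:floor}), condition~(\ref{eq:D}) cannot hold uniformly near $\kappa_{\rm c}$. More precisely, take $L\to\infty$, then $\kappa\to\kappa_{\rm c}$, then $\xi\to\infty$ in Eq.~(\ref{eq:IR}). By Fatou's lemma the critical spectrum obeys
\begin{equation}
\int\frac{d^2k}{(2\pi)^2}\,e^{-k^2\ell^2}\,\frac{S_g(\bv k)}{k^2}<\infty.
\label{eq:HU}
\end{equation}
By dominated convergence, $\lambda^2\int d^2k\,e^{-k^2\lambda^2}S_g\to0$ as $\lambda\to\infty$. This is the statement that the transverse drive is hyperuniform. The same conclusion applies throughout any absorbing phase with finite $\langle P_\ell^2\rangle$, where $w=0$.

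For self-propelled particles the drive is the orientation field, so a continuous transition requires hyperuniform orientations. For Eq.~(\ref{eq:eom}) the disordered orientations reported in Ref.~\cite{KB} leave one other option: the stresses $M_i$ could be correlated with the $\bv u_i$ so as to cancel their fluctuations at all large scales. In both cases the transition needs a hyperuniform field. Such fields occur in absorbing transitions with a conservation law~\cite{HL,TB}, but nothing in DP enforces them.

The proof of Eq.~(\ref{eq:IR}) works in any dimension $d$ if the full vectors and the full stress tensor are used. For $d=3$, a disordered drive and $w\to0$ give $\tau\gtrsim\ell^{-1/2}$ for all large $\ell$. A continuous transition is then allowed. However, the stress would fluctuate far more than the DP order parameter, whose fluctuations decay as $\ell^{-\beta/\nu_\perp}$ with $\beta/\nu_\perp\simeq1.4$~\cite{Hinrichsen}. This conflicts with the usual scaling assumption that no local observable is more relevant than the order parameter.

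Why then do the two-dimensional data resemble DP? A scaling argument, which is not a proof, gives part of the answer. The measured energy spectrum has the form $E(k)=Ak\,\Phi(k/k_{\max})$, with $E\sim k^{-\alpha}$ above $k_{\max}$ and $\alpha\simeq1/2$~\cite{KB,Keta,JKB}. For a disordered drive, Eq.~(\ref{eq:sum}) and its longitudinal counterpart make $A$ non-critical. If the power law extends to the particle scale, then $v_{\rm rms}^2\propto\int E\,dk\propto k_{\max}^{1+\alpha}$. With $f_*\sim(\kappa-\kappa_{\rm c})^\beta$ and $k_{\max}\sim(\kappa-\kappa_{\rm c})^{\nu_\perp}$, Eq.~(\ref{eq:f}) gives
\begin{equation}
\beta/\nu_\perp=(1+\alpha)/2\simeq0.75
\label{eq:ratio}
\end{equation}
for the effective exponents. The DP value is $0.80$. Once $\nu_\perp=0.73$ fits the lengths, Eq.~(\ref{eq:ratio}) predicts $\beta\simeq0.55$, against $0.58$ for DP. The agreement of these two exponents with DP is therefore essentially a single test.

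{\it Fragility of the glass--}We now turn to the second question, and no longer assume condition~(\ref{eq:D}). Start from a glass with positions $\bv x_i$, prepared at $\kappa=0$. The orientations are drawn uniformly, independently of each other and of the glass. (Reference~\cite{KB} uses evenly spaced angles to reduce the drift.)

We need a precise meaning for the survival of the glass. Tile the box with square cells of fixed side $a$, and fix a length $R$ and a number $\Lambda\ge1$. We call an absorbing state \emph{intact} if two conditions hold. First, any two interacting particles were within a distance $R$ of each other in the glass. Second, there is an $m>0$ such that, for every cell, the eigenvalues of $\sum_{\bv x_i\in\text{cell}}M_i$ lie in $[m,\Lambda m]$. This definition allows local rearrangements and arbitrarily large smooth displacements.

\medskip\noindent{\bf Theorem 2.} \emph{(a) With probability tending to one as $N\to\infty$, Eq.~(\ref{eq:eom}) has no intact absorbing state for any
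\begin{equation}
\kappa>230\,\Lambda R\,\sqrt{\frac{\rho\ln(36\pi\Lambda)}{\ln N}}.
\label{eq:intact}
\end{equation}
(b) Let the glass, with rattlers removed, be a smooth energy minimum whose only zero modes are translations. It continues to an absorbing state at small $\kappa$. The variance $\chi^2$ of the coarse-grained shear part of $d\Pi/d\kappa$ at $\kappa=0$ obeys
\begin{equation}
\chi^2\ge\frac{(1-\eta)^2}{8\pi L^2}\sum_i\tr M_i^2\ \Big[\ln\frac L\ell-O(1)\Big],
\label{eq:chi}
\end{equation}
where $\eta=\max_{0<k\le1/\ell}|\tilde\rho(\bv k)|/N$ is negligible in a homogeneous glass.}
\medskip

\noindent{\bf Proof.} (a) We adapt the rare-region arguments of Refs.~\cite{SM,Coppersmith}. A patch is a square of $3n\times3n$ cells, and we set $s=na$. It is aligned with a unit vector $\bv e$ if $|\bv u_i-\bv e|\le\delta\equiv1/(36\Lambda)$ whenever $\bv x_i$ lies in it.

Suppose that an intact state exists, and that some patch is aligned with a vector $\bv e$ satisfying $\bv e\cdot\bv V\ge0$. Let $\psi\in[0,1]$ equal one on the central $n\times n$ cells, vanish outside the patch, and have slope at most $1/s$. Write $\psi_i=\psi(\bv x_i)$. Multiplying Eq.~(\ref{eq:split}) by $\psi_i\bv e$ and summing gives
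\begin{equation*}
\sum_i\psi_i\,\bv e\cdot(\kappa M_i\bv u_i+\gamma\bv V)=\sum_{i<j}f_{ij}\,\bv e\cdot\bv n_{ij}\,(\psi_j-\psi_i).
\end{equation*}
We have $\bv e\cdot M_i\bv u_i\ge\bv e\cdot M_i\bv e-\delta\tr M_i$, and the sum of $\tr M_i$ over the patch is at most $18\Lambda mn^2$. The left side is thus at least $\kappa mn^2(1-18\Lambda\delta)=\kappa mn^2/2$. Since $\tr M_i=\sum_jf_{ij}$, the right side is at most $18\Lambda mn^2R/s$. Hence $\kappa\le36\Lambda R/s$.

The box holds $\lfloor L/3s\rfloor^2$ disjoint patches. For $L\gg s$, at least half of them contain at most $20\rho s^2$ particles. Take the largest $n$ with $40\rho s^2\ln(\pi/\delta)\le\ln N$. Each such patch is aligned with a given $\bv e$ with probability at least $(\delta/\pi)^{20\rho s^2}\ge N^{-1/2}$, independently of the others. There are of order $N/\ln N$ of them. With probability tending to one, some patch is therefore aligned with $\bv e$ and another with $-\bv e$. Whatever $\bv V$ is, one of the two has the required sign. Equation~(\ref{eq:intact}) follows because $36\sqrt{40}<230$.

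(b) The continuation exists by the implicit function theorem. Along it $\bv v_i=0$, and at $\kappa=0$
\begin{equation*}
\frac{d\tilde{\bv g}}{d\kappa}=-\sum_iM_i\bv u_i\Big(e^{-i\bv k\cdot\bv x_i}-\frac{\tilde\rho(\bv k)}N\Big).
\end{equation*}
Averaging over orientations gives $\langle|d\tilde g_T/d\kappa|^2\rangle\ge\frac12(1-\eta)^2\sum_i|M_i\bv t|^2$ for $0<k\le1/\ell$. The values of $|M_i\bv t|^2$ at $\bv k$ and at its rotation by $\pi/2$ add up to $\tr M_i^2$. Now differentiate Eq.~(\ref{eq:balance}), square, divide by $k^2$ and sum over these wavevectors. The result follows from $\int_{\bv k,\,k\le1/\ell}k^{-2}=(2\pi)^{-1}\ln(L/\ell)+O(1)$. $\square$
\medskip

Part (a) is non-perturbative, but rests on rare regions. Part (b) shows that typical fluctuations produce the same scale $(\ln N)^{-1/2}$. Neither excludes that the glass rearranges and then freezes in another state.

The expansion in $\kappa$ also reveals an effect specific to non-reciprocal forces. Consider two glasses related by a local rearrangement, both chosen independently of the orientations. At first order their total drives differ by $\bv q=-\kappa\sum_i\Delta M_i\bv u_i$, with
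\begin{equation}
\langle|\bv q|^2\rangle=\tfrac12\kappa^2\sum_i\tr(\Delta M_i)^2>0.
\end{equation}
A rearrangement thus creates a force monopole, as do dislocations in non-reciprocal crystals~\cite{PB}. This force must be transmitted across every surrounding circle, so its stress field decays as $1/r$, against $1/r^2$ for a plastic event in a passive glass. In lattice models, mechanical noise of such long range leads to exponents far from those of short-range absorbing transitions~\cite{Jocteur}.

{\it Self-propelled particles--}For $\gamma\dot{\bv r}_i=F\bv u_i-\sum_jf_{ij}\bv n_{ij}$, each particle carries a fixed force. Hyperuniformity can then arise only through transport, and we can bound how much is needed. Let the initial positions $\bv x_i$ and the orientations be independent and uniform. Let $d_{ij}$ be the \emph{initial} distance between particles $i$ and $j$.

\medskip\noindent{\bf Theorem 3.} \emph{Let $N^{-1/3}\le\epsilon\le3^{-4}$. With probability tending to one as $N\to\infty$, every configuration with mean speed $N^{-1}\sum_i|\dot{\bv r}_i|\le\epsilon F/\gamma$ satisfies
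\begin{equation}
\frac1N\sum_{i<j}f_{ij}d_{ij}\ \ge\ \frac F{300}\sqrt{\frac{\log_3(1/\epsilon)-4}{\rho}}.
\label{eq:mix}
\end{equation}}

\noindent{\bf Proof.} We build a test field with a small gradient that follows the initial force imbalance at every scale. The construction adapts the lower bound for random matchings of Ajtai, Koml\'os and Tusn\'ady~\cite{AKT,Talagrand}.

Set $p=\lceil26\epsilon\sqrt N\rceil$ and $n=\lfloor\log_3(1/\epsilon)\rfloor-3\ge1$. Tile the box with right isosceles triangles of leg $s=L/p$, so that $1/27\le\epsilon s\sqrt\rho\le1/26$. These form level $0$. Trisecting the sides cuts each triangle into nine triangles of the next level. For $0\le l<n$, put $h=s/3^{l+1}$, which obeys $\rho h^2\ge1$. Level $l$ contains $K=2L^2/(9h^2)$ triangles.

For a triangle $T$ of level $l$, let $\psi_T$ be the continuous function that is linear on each of its nine parts, equals $h$ at its centroid, and vanishes on its boundary and outside it. Direct computation gives $|\nabla\psi_T|\le\sqrt2$, $\int\psi_T^2=h^4/2$ and $\int\psi_T^4=h^6/5$. Over $T$, the gradient $\nabla\psi_T$ has mean zero and mean square $8/9$.

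Let $\bv Z_T=\sum_i\bv u_i\psi_T(\bv x_i)$. Its moments are $\langle Z_T^2\rangle=z^2\equiv\rho h^4/2$ and $\langle Z_T^4\rangle\le2(z^4+\rho h^6/5)\le4z^4$. H\"older's inequality then gives $\langle Z_T\rangle\ge z/2$, where $Z_T=|\bv Z_T|$.

Starting from $\bphi_0=0$, define
\begin{equation*}
\bphi_{l+1}=\bphi_l+{\sum_T}'\,\psi_T\,\bv Z_T/Z_T.
\end{equation*}
The prime keeps the triangles of level $l$ on which the constant matrix $\nabla\bphi_l$ has Frobenius norm at most $4\sqrt n$. Terms with $Z_T=0$ are set to zero. The final field $\bphi=\bphi_n$ obeys $|\bphi|\le s/2$ and $|\nabla\bphi|\le4\sqrt n+\sqrt2$.

Because $\nabla\psi_T$ has mean zero on $T$, each step raises the spatial mean of $|\nabla\bphi_l|^2$ by at most $8/9$. By Markov's inequality, at most $K/16$ triangles are omitted at each level. On these we use $Z_T\le Z_T^2/(8z)+2z$, and obtain
\begin{equation*}
{\sum_T}'Z_T\ \ge\ Y_l\equiv\sum_T\Big(Z_T-\frac{Z_T^2}{8z}-\frac z8\Big).
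\end{equation*}
The mean satisfies $\langle Y_l\rangle\ge Kz/4=\sqrt2N/(36\sqrt\rho)$.

Redrawing one particle changes at most two $\bv Z_T$ per level, each by at most $2h$. It therefore changes $Y_l$ by $O(h)$ in root mean square. The Efron--Stein inequality bounds a variance by half the sum of such mean-square changes, so $Y_l$ has variance $O(Nh^2)$. The standard deviation of $\sum_lY_l$ is then $O(s\sqrt N)$, a fraction $O(1/p)$ of its mean. Since $p\to\infty$ and $\sqrt2/36>1/26$, with probability tending to one
\begin{equation*}
\sum_i\bv u_i\cdot\bphi(\bv x_i)=\sum_l{\sum_T}'Z_T\ \ge\ \frac{nN}{26\sqrt\rho}.
\end{equation*}

This event involves only the initial data. Now take any configuration, multiply its equation of motion by $\bphi(\bv x_i)$ and sum:
\begin{align*}
F\sum_i\bv u_i\cdot\bphi(\bv x_i)={}&\gamma\sum_i\dot{\bv r}_i\cdot\bphi(\bv x_i)\\
&+\sum_{i<j}f_{ij}\bv n_{ij}\cdot[\bphi(\bv x_i)-\bphi(\bv x_j)].
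\end{align*}
The friction term is at most $N\epsilon Fs/2\le NF/(52\sqrt\rho)$. The last term is thus at least $nNF/(52\sqrt\rho)$. It is also at most $(4+\sqrt2)\sqrt n\sum_{i<j}f_{ij}d_{ij}$. Since $52(4+\sqrt2)<300$ and $n\ge\log_3(1/\epsilon)-4$, Eq.~(\ref{eq:mix}) follows. $\square$
\medskip

An absorbing state drifts at a speed of order $F/(\gamma\sqrt N)$, so we may take $\epsilon=N^{-1/3}$. At bounded mean contact force, the particles in contact in \emph{any} absorbing state therefore started at a force-weighted mean distance that grows at least as $F\sqrt{\ln N}$. This holds for every $F>0$ and every history. In the absorbing phase of DP, by contrast, activity dies out after a finite mean number of local events per site. Two-dimensional self-propelled particles have no phase in which they arrest while staying near their initial neighbors. In this sense the answer to the question of Ref.~\cite{JKB} is negative.

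{\it Discussion--}We have shown that a continuous onset of flow, a disordered drive and a finite mean-square pressure cannot coexist in two dimensions. Taking the pressure to be finite, two scenarios remain for the continuous transition seen in Ref.~\cite{KB}. Either it is rounded in larger systems, or the drive organizes into a hyperuniform field as it is approached. We have not determined which one the dynamics selects.

A rough estimate suggests that the question is within reach of simulations. For independent orientations, a uniform isotropic stress and contacts of length $\sigma$, the matrix $M_i$ is $2P/(\rho\sigma)$ times the identity, and $S=2\kappa^2P^2/(\rho\sigma^2)$. Setting $w=0$ in Eq.~(\ref{eq:IR}), an absorbing state with such a drive requires
\begin{equation}
\kappa\lesssim\frac\tau P\sqrt{\frac{\pi\rho\sigma^2}{\ln(L/\ell)}}.
\label{eq:drift}
\end{equation}
At $\kappa=0.07$ and $\rho\sigma^2\simeq1$, each factor $e$ in length adds about $0.04P$ in quadrature to $\tau$. Frictionless packings yield near $0.1P$~\cite{PR}, so about six such factors exhaust their strength.

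Measuring $S_g(k)$ would decide between the two scenarios, and requires only stored configurations. If $S_g$ stays flat for $k_{\max}\ll k\ll1/\sigma$, the apparent threshold must eventually decrease with system size, as in Eq.~(\ref{eq:drift}). If it develops a deepening minimum there, the transition is accompanied by hidden order, and its theory must include the corresponding field along with the activity.

\end{document}
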